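\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eproof}{{\mbox{\ }~\hfill
\mbox{\large $\Box$} \par \vskip 10pt}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pf}{\noindent{\bf Proof}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ul}{\underline}

\title{Optimal three-ball inequalities for the Stokes system
from a first-order Carleman estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the optimal three-ball
inequality of Lin and Wang for the Stokes system with a singular
drift, in every dimension $n\ge2$. When the pressure and the vorticity
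are collected in one unknown, the system yields two differential
inequalities for the Dirac operator. A single first-order Carleman
estimate, obtained by expanding a square, handles both. The bound on
the vanishing order and strong unique continuation follow.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\ge2$, be open and connected, with
$0\in\Omega$. We consider real-valued solutions of
\begin{equation}\label{stokes}
\begin{cases}
\Delta u+A(x)\cdot\nabla u+\nabla p=0,\\
\div u=0,
\end{cases}
\end{equation}
where $(A\cdot\nabla u)_j=A\cdot\nabla u_j$, the vector field $A$ is
measurable, and, for a fixed $C_0>0$,
\begin{equation}\label{drift}
|A(x)|\le C_0|x|^{-1}|\log|x||^{-3}.
\end{equation}

Unique continuation for \eqref{stokes} goes back to Fabre and Lebeau
\cite{FL}, who proved the weak property for bounded $A$. Regbaoui
\cite{Reg2} proved the strong property for $A=O(|x|^{-1+\epsilon})$.
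Under \eqref{drift}, Lin and Wang \cite{LW} obtained a three-ball
inequality that is optimal in the sense of \cite{EFV}, and deduced a
bound on the vanishing order. A version that involves only the
velocity was then given, for $n=2,3$, by Lin, Uhlmann and Wang
\cite{LUW}.

The proof in \cite{LW} couples \eqref{stokes} with the equation
$\Delta p=-\div(A\cdot\nabla u)$. It needs two second-order Carleman
estimates, one of which admits a source in divergence form. These rest
on spherical harmonics, a pseudodifferential factorization of the
Laplacian, and a lemma whose proof is referred to \cite{Reg2}. The
argument of \cite{LUW} uses the vorticity, and is also based on
second-order estimates. For the closely related Lam\'e system, Koch,
Lin and Wang \cite{KLW} shortened the scheme to one second-order
estimate, still with a source in divergence form. Its proof solves an
auxiliary elliptic problem and then expands in spherical harmonics.

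Our purpose is to prove the theorem of \cite{LW} without these tools.
Let $D$ be the Dirac operator, regard $u$ as a matrix $\ul u$ (see
Section~\ref{sec2}), and put $q=D\ul u+pI$. Then \eqref{stokes} gives
\begin{equation}\label{pair}
|D\ul u|\le|q|,\qquad |Dq|\le|A|\,|\nabla u|.
\end{equation}
The rough term $A\cdot\nabla u$ is not differentiated here, so no
estimate with a source in divergence form is needed. Instead we apply
one estimate for $D$, with parameter $\beta$, to each of the
inequalities \eqref{pair}. Passing from $Dq$ to $q$ gains
$\sqrt\beta$, and passing from $D\ul u$ to $\nabla u$ loses
$\sqrt\beta$. Each step costs one factor $|\log|x||$, which
\eqref{drift} more than repays. The only other inputs are
Caccioppoli's inequality and interior regularity for the Laplacian.

The ingredients have well-known sources. Writing the Stokes system
with a Dirac operator is standard in quaternionic and Clifford
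analysis; see G\"urlebeck and Spr\"ossig \cite{GS}. Carleman estimates
for $D$ go back to Jerison \cite{J}; see \cite{DO,KY} for strong
unique continuation and \cite{DFR} for recent quantitative results.
Our Lemma~\ref{carleman} is the usual computation with a convex
weight, and we claim no novelty for it. Balancing a gain against a
loss in $\beta$ is the idea of \cite{FL}. The logarithmic weights and
the final choice of $\beta$ follow \cite{LW}, where the weights are
credited to \cite{Reg1}. Our contribution is to base the proof on
\eqref{pair}, which we have not seen done before.

To state the results, write $B_R=\{|x|<R\}$, fix $0<R_0\le1$ with
$B_{R_0}\subset\Omega$, and set
\[
U=\big(|u|^2+|x|^2|p|^2+|x|^4|\nabla p|^2\big)^{1/2},
\qquad \tilde R=\exp(-26C_0-8).
\]

\begin{theorem}\label{thm1}
Let $(u,p)\in(H^1(B_{R_0}))^{n+1}$ solve \eqref{stokes} in $B_{R_0}$,
with $A$ as in \eqref{drift}. If $0<R_1<R_2<R_3\le R_0$ and
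$R_2/R_3<\tilde R$, then
\begin{equation}\label{three}
\int_{B_{R_2}}U^2dx\le C\Big(\int_{B_{R_1}}U^2dx\Big)^{\tau}
\Big(\int_{B_{R_3}}U^2dx\Big)^{1-\tau},
\qquad \tau=\frac1{\log(8eR_2/R_1)},
\end{equation}
where $C>1$ depends only on $n$ and $C_0$.
\end{theorem}

\begin{remark}
This contains {\rm\cite[Theorem 1.1]{LW}}: the constant is independent
of $R_1$, we have $0<\tau<1$, and $\tau\sim1/(-\log R_1)$ as
$R_1\to0$. Our $C$ is also independent of $R_2/R_3$, and our $\tau$
exceeds the exponent $\log(5/4)/\log(5eR_2/(2R_1))$ obtained there. In
{\rm\cite{LW}} the number $C_0$ is regarded as fixed and is not listed
among the dependences. The radius and the constant found there depend
on it too, through the constant $C_4$ in Section~4 of that paper.
\end{remark}

We also recover the two consequences drawn in \cite{LW}.

\begin{theorem}\label{thm2}
Let $(u,p)$ be as in Theorem~\ref{thm1} and not identically zero. Then
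there are $K,m>0$ such that $\int_{B_R}U^2dx\ge KR^m$ for all small
$R$.
\end{theorem}

\begin{cor}\label{cor}
Let $A$ satisfy \eqref{drift} and be locally bounded in
$\Omega\setminus\{0\}$. Suppose that
$(u,p)\in(H^1_{loc}(\Omega))^n\times L^2_{loc}(\Omega)$ solves
\eqref{stokes} and that, for every $N>0$,
$\int_{B_R}(|u|^2+|p|^2)dx=O(R^N)$ as $R\to0$. Then $(u,p)=0$ in
$\Omega$.
\end{cor}

\begin{remark}
Local boundedness follows from \eqref{drift} if $\Omega\subset B_1$.
It is not stated in {\rm\cite{LW}}, but some such condition is needed
in general, because the bound \eqref{drift} blows up at $|x|=1$.
Indeed, in $B_2\subset\R^2$, with $r=|x|$, take $p=0$ and
$u=g(r)x^\perp/r$, where $g=0$ for $r\le1$ and $g=e^{-1/(r-1)}$ for
$r>1$. Then \eqref{stokes} holds with $A=0$ for $r\le1$ and
$A=-(g''+g'/r-g/r^2)\,x/(rg')=O((r-1)^{-2})$ for $r>1$.
\end{remark}

Section~\ref{sec2} contains the Carleman estimate. In
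Section~\ref{sec3} we derive \eqref{pair} and Caccioppoli's
inequality. The theorems and the corollary are proved in
Section~\ref{sec4}.

\section{A Carleman estimate}\label{sec2}

We write $r=|x|$ and $\ell=\ell(r)=\log(1/r)$. The norms of
$L^2(\R^n)$ and $L^2(G)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_G$.
Constants implied by $\lesssim$ depend only on $n$ and $C_0$.

Fix real symmetric $d\times d$ matrices $e_1,\dots,e_n$ with
\[
e_ie_j+e_je_i=2\delta_{ij}I.
\]
One may take $d=2^n$ and
$e_j=\sigma_3^{\otimes(j-1)}\otimes\sigma_1\otimes I_2^{\otimes(n-j)}$,
where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
Note that $e_ie_j$ is skew-symmetric for $i\ne j$. We give real
$d\times d$ matrices the inner product
$\langle M,M'\rangle=d^{-1}\operatorname{tr}(M^TM')$, so that $|I|=1$.
For $\xi\in\R^n$, the matrix $\ul\xi=\sum_j\xi_je_j$ is symmetric and
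has square $|\xi|^2I$. Hence $|\ul\xi M|=|\xi||M|$, and in particular
$|\ul\xi|=|\xi|$.

The Dirac operator $D=\sum_je_j\partial_j$ acts on matrix-valued
functions. It is formally skew-adjoint and $D^2=\Delta$. Thus
\begin{equation}\label{iso}
\|Dv\|=\|\nabla v\|\qquad\text{for } v\in H^1(\R^n).
\end{equation}
For a scalar function $\psi$, the product rule gives
\begin{equation}\label{leibniz}
|D(\psi v)-\psi Dv|=|\nabla\psi|\,|v|.
\end{equation}

\begin{lemma}\label{carleman}
Let $\phi=r^{-a}\ell^{-b}$, where $b\ge1$ and $|a|\le b$. Every
matrix-valued $v\in H^1$ with compact support in
$B_{1/e}\setminus\{0\}$ satisfies
\begin{align}
\sqrt b\,\|\phi\,\ell^{-1}v\|&\le\|\phi\,rDv\|,\label{gain}\\
\|\phi\,\ell^{-1}r\nabla v\|&\le9\sqrt b\,\|\phi\,rDv\|.\label{loss}
\end{align}
\end{lemma}

\pf. By density we may take $v$ smooth. In the coordinates
$x=e^t\omega$, $\omega\in S^{n-1}$, we have
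\[
\ul x\,D=\partial_t+\Gamma,\qquad
\Gamma=\sum_{i<j}e_ie_j\,(x_i\partial_j-x_j\partial_i).
\]
The operator $\Gamma$ acts only in $\omega$ and does not depend on
$t$. It is symmetric on $L^2(S^{n-1})$, since each summand is a
product of two commuting skew-symmetric operators. Define $h(t)$ by
$e^h=r^{n/2}\phi$, so that $h''=b/t^2$, and let $z=e^hv$. As
$r|Dv|=|\ul x\,Dv|$ and $dx=r^n\,dt\,d\omega$,
\begin{align*}
\|\phi\,rDv\|^2
&=\iint|\partial_tz+(\Gamma-h')z|^2\,dt\,d\omega
\ \ge\ 2\iint\langle\partial_tz,(\Gamma-h')z\rangle\,dt\,d\omega\\
&=\iint\big(\partial_t\langle z,\Gamma z\rangle
   -h'\,\partial_t|z|^2\big)\,dt\,d\omega
\ =\ \iint h''|z|^2\,dt\,d\omega .
\end{align*}
The last integral is $b\|\phi\,\ell^{-1}v\|^2$, which proves
\eqref{gain}.

Now put $\psi=\phi\,\ell^{-1}r$. On the support of $v$ we have
$\ell\ge1$, so
\[
|\nabla\psi|=|1-a+(b+1)/\ell|\,\phi\,\ell^{-1}\le4b\,\phi\,\ell^{-1}.
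\]
Applying \eqref{iso} to $\psi v$ and using \eqref{leibniz}, we get
\[
\|\psi\nabla v\|\le\|\psi Dv\|+2\big\||\nabla\psi|\,v\big\|
\le\|\phi\,rDv\|+8b\,\|\phi\,\ell^{-1}v\|.
\]
Together with \eqref{gain}, this gives \eqref{loss}.\eproof

\section{Interior estimates}\label{sec3}

In this section $(u,p)\in(H^1(B_1))^n\times L^2(B_1)$ solves
\eqref{stokes} in $B_1\setminus\{0\}$, and $A$ satisfies
\eqref{drift}. We set
\[
q=D\ul u+pI,\qquad V=\big(|u|^2+r^2|p|^2\big)^{1/2}.
\]

\begin{lemma}\label{dirac}
Both $q$ and $p$ belong to $H^1_{loc}(B_1\setminus\{0\})$, and almost
everywhere
\begin{equation}\label{system}
|D\ul u|^2+|p|^2=|q|^2,\qquad |Dq|\le|A|\,|\nabla u|,\qquad
|\nabla p|\le|\nabla q|.
\end{equation}
\end{lemma}

\pf. Since $\div u=0$, the matrix
$D\ul u=\sum_{i\ne j}(\partial_iu_j)e_ie_j$ is skew-symmetric, and
hence orthogonal to $I$. This gives the first relation and shows that
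$p=\langle q,I\rangle$. Next,
\[
Dq=\ul{\Delta u+\nabla p}=-\ul{A\cdot\nabla u}
\ \in\ L^2_{loc}(B_1\setminus\{0\}),
\]
which gives the second. It follows that $\Delta q=D(Dq)\in
H^{-1}_{loc}$, so $q\in H^1_{loc}$ in $B_1\setminus\{0\}$. The claims
about $p$ now follow from $p=\langle q,I\rangle$.\eproof

\begin{lemma}\label{cacc}
If $0<4s<1/e$, then
$\big\||u|+r|q|\big\|_{\{s<r<2s\}}\lesssim\|V\|_{B_{4s}}$.
\end{lemma}

\pf. Let $G=\{s/2<r<4s\}$. Take $\eta\in C_0^\infty(G)$ with
$0\le\eta\le1$, $\eta=1$ for $s\le r\le2s$, and
$|\nabla\eta|\lesssim1/s$. On $G$ we also have $|A|\lesssim1/s$.
Testing \eqref{stokes} with $\eta^2u$ gives
\begin{align*}
\|\eta\nabla u\|^2
&=\int\eta u\cdot\big[(\eta A-2\nabla\eta)\cdot\nabla u
   -2p\nabla\eta\big]\,dx\\
&\lesssim s^{-1}\|u\|_G\big(\|\eta\nabla u\|+\|p\|_G\big).
\end{align*}
Hence $s\|\eta\nabla u\|\lesssim\|V\|_G$. The lemma follows, since
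$|q|\le\sqrt n\,|\nabla u|+|p|$.\eproof

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec4}

All three results come from the following estimate.

\begin{lemma}\label{key}
Let $(u,p)$ be as in Section~\ref{sec3}. For $0<R_1<\tilde R$ and
$\beta\ge1$,
\begin{equation}\label{additive}
\|U\|_{\{R_1<r<\tilde R\}}\lesssim
(8\tilde R/R_1)^{\beta}\,\|V\|_{B_{R_1}}+e^{-\beta}\,\|V\|_{B_1}.
\end{equation}
\end{lemma}

\pf. Choose a smooth $\chi$ with $0\le\chi\le1$ and
$r|\nabla\chi|\lesssim1$, equal to $1$ for $R_1/2\le r\le12\tilde R$
and to $0$ for $r\le R_1/4$ and for $r\ge24\tilde R$. Put
\[
v=\chi\ul u,\qquad w=\chi q,\qquad
F=r|\nabla\chi|\,(|u|+r|q|),\qquad \varphi=(r\ell)^{-\beta}.
\]
For $r\le24\tilde R$ we have $\ell\ge26C_0+4$, and therefore
$r|A|\le\ell^{-2}/26$. By \eqref{leibniz}, \eqref{system} and the
bound $\chi|\nabla u|\le|\nabla v|+|\nabla\chi||u|$,
\begin{equation}\label{cut}
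r|Dv|\le r|w|+F,\qquad
r^2|Dw|\le\tfrac1{26}\,\ell^{-2}r|\nabla v|+F.
\end{equation}

Consider the finite quantities
\[
X=\|\varphi\,r^2Dw\|,\qquad Y=\|\varphi\,\ell^{-1}rDv\|,\qquad
E=\|\varphi F\|.
\]
We apply Lemma~\ref{carleman} to $w$ with $(a,b)=(\beta-1,\beta)$, and
to $v$ with $(a,b)=(\beta,\beta+1)$. Since
$9\sqrt{\beta+1}\le13\sqrt\beta$, this gives
\begin{align}
\|\varphi\,\ell^{-1}rw\|&\le X/\sqrt\beta,&
\|\varphi\,\ell^{-1}r^2\nabla w\|&\le9\sqrt\beta\,X,\label{forw}\\
\|\varphi\,\ell^{-2}v\|&\le Y,&
\|\varphi\,\ell^{-2}r\nabla v\|&\le13\sqrt\beta\,Y.\label{forv}
\end{align}
Inserting these bounds in \eqref{cut}, we find
\[
Y\le X/\sqrt\beta+E,\qquad X\le\tfrac12\sqrt\beta\,Y+E.
\]
Hence $X\le3\sqrt\beta\,E$ and $Y\le4E$. On $G=\{R_1<r<\tilde R\}$ we
have $\chi=1$, so $U\le|v|+r|w|+r^2|\nabla w|$ there by
\eqref{system}. Thus \eqref{forw} and \eqref{forv} yield
\begin{equation}\label{weighted}
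\|\varphi\,\ell^{-2}U\|_G\le34\beta E.
\end{equation}

It remains to remove the weights. Both $\varphi$ and
$\varphi\,\ell^{-2}$ decrease in $r$ where $\ell\ge3$, and $F$
vanishes outside the annuli $\{s<r<2s\}$ with $s=R_1/4$ and
$s=12\tilde R$. So \eqref{weighted} and Lemma~\ref{cacc} give
\[
\varphi(\tilde R)\,\|U\|_G\lesssim
\beta\,\varphi(R_1/4)\,\|V\|_{B_{R_1}}
+\beta\,\varphi(12\tilde R)\,\|V\|_{B_1},
\]
where the factor $\ell(\tilde R)^2=(26C_0+8)^2$ has been put into the
constant. Since $\ell(R_1/4)\ge\ell(\tilde R)$ and
$\ell(12\tilde R)\ge\ell(\tilde R)/2$, we have
\[
\varphi(R_1/4)\le(4\tilde R/R_1)^\beta\varphi(\tilde R),\qquad
\varphi(12\tilde R)\le6^{-\beta}\varphi(\tilde R).
\]
Now \eqref{additive} follows from $\beta\le2^\beta$.\eproof

\noindent{\bf Proof of Theorem \ref{thm1}}. For $0<\lambda\le1$, the
substitution
\begin{equation}\label{scale}
(u,p,A)\longmapsto
\big(u(\lambda x),\ \lambda p(\lambda x),\ \lambda A(\lambda x)\big)
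\end{equation}
preserves \eqref{stokes} and replaces $U(x)$ by $U(\lambda x)$. It
also preserves \eqref{drift} in $B_1$, because
$\ell(\lambda r)\ge\ell(r)$. We take $\lambda=R_2/\tilde R<R_3$. The
ratio $R_2/R_1$ is unchanged, and shrinking the largest ball only
strengthens \eqref{three}. So we may assume that $R_2=\tilde R$ and
$R_3=1$.

Write $N_j=\|U\|_{B_{R_j}}$. Adding $N_1$ to both sides of
\eqref{additive} and using $V\le U$, we obtain
\begin{equation}\label{all}
N_2\lesssim(8R_2/R_1)^\beta N_1+e^{-\beta}N_3
\end{equation}
for $\beta\ge1$. This holds for $0\le\beta\le1$ as well, since
$N_2\le N_3$. If $N_1=0$, then letting $\beta\to\infty$ gives $N_2=0$.
Otherwise take $\beta=\tau\log(N_3/N_1)\ge0$. As
$8R_2/R_1=e^{1/\tau-1}$, both terms on the right of \eqref{all} are
then equal to $N_1^\tau N_3^{1-\tau}$. Squaring gives
\eqref{three}.\eproof

For the remaining two results we must know that vanishing spreads from
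a neighborhood of the origin to the whole domain.

\begin{lemma}\label{spread}
Let $A$ be locally bounded in $\Omega\setminus\{0\}$. A solution
$(u,p)\in(H^1_{loc}(\Omega))^n\times L^2_{loc}(\Omega)$ of
\eqref{stokes} that vanishes near $0$ vanishes in $\Omega$.
\end{lemma}

\pf. Let $Z$ be the set of points of $\Omega\setminus\{0\}$ near which
$(u,p)$ vanishes. It is open and nonempty. Let
$x_0\in\Omega\setminus\{0\}$ lie in its closure. Choose $\delta>0$ so
small that the ball $\{|x-x_0|\le2\delta\}$ lies in
$\Omega\setminus\{0\}$ and $\delta|A|\le C_0/2$ on it. Then choose
$y\in Z$ with $|y-x_0|<\tilde R\delta$. The pair
$(u(y+\delta x),\delta p(y+\delta x))$ solves \eqref{stokes} in $B_1$
with coefficient $\delta A(y+\delta x)$. This coefficient satisfies
\eqref{drift}, because $r\ell^3\le27/e^3<2$ in $B_1$. The pair
vanishes in some $B_{R_1}$, so letting $\beta\to\infty$ in
\eqref{additive} shows that it vanishes in $B_{\tilde R}$. Hence
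$x_0\in Z$. Since $\Omega\setminus\{0\}$ is connected, it equals
$Z$.\eproof

\noindent{\bf Proof of Theorem \ref{thm2}}. Fix $R_2,R_3$ as in
Theorem~\ref{thm1}, and let $J(R)=\int_{B_R}U^2dx$. By
Lemma~\ref{spread}, applied in $B_{R_0}$, we have $J(R_2)>0$. Set
\[
K=J(R_3),\qquad m=\log\big(CJ(R_3)/J(R_2)\big)>0.
\]
For $R_1=R<R_2$, inequality \eqref{three} says that
$J(R)\ge Ke^{-m/\tau}$. Since $8eR_2<1$, we have $1/\tau\le\log(1/R)$,
and so $J(R)\ge KR^m$.\eproof

\noindent{\bf Proof of Corollary \ref{cor}}. After the scaling
\eqref{scale} with $\lambda=R_0/2$, Lemma~\ref{key} applies. In
\eqref{additive}, first let $R_1\to0$ with $\beta$ fixed. The first
term on the right tends to zero by hypothesis. Then let
$\beta\to\infty$. We conclude that $(u,p)$ vanishes near $0$, and
Lemma~\ref{spread} finishes the proof.\eproof

\end{document}
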